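\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[in]{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\norm}[1]{\left\| #1 \right\|}

\begin{document}
\begin{center}
{\Large Pseudo-amenability and modules over group algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Let $G$ be a locally compact group with left Haar measure $m$. Pseudo-amenability is the weakest in a chain of properties of $G$ that follow from the injectivity of the $L^1(G)$-module $L^p(G)$. We prove that it implies amenability. Indeed, if $G$ is not amenable, then there exists $c>0$ such that, for every $n$, some set $F$ of $n$ elements satisfies $m(FS)\geq cn\,m(S)$ for all compact $S$. In a suitable finite power of $G$ there are arbitrarily large such sets with $c$ as close to $1$ as we please. In the corresponding theorem for group actions, no absolute constant $c$ is possible.
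\end{abstract}

\section{Introduction}
Let $G$ be a locally compact group with left Haar measure $m$, and take $p\in(1,\infty)$. While studying when the left $L^1(G)$-module $L^p(G)$ is injective, H.~G.~Dales and M.~E.~Polyakov \cite{DP} were led to a weak F{\o}lner condition, which they called {\it pseudo-amenability}. It requires that each large finite set $F\subset G$ admit a non-null compact set $S$ for which $m(FS)$ is a small fraction of the trivial bound $|F|\,m(S)$. They showed that injectivity implies this condition for discrete groups. P.~Ramsden \cite{R} used multi-norms to obtain, for every $G$, the chain
$$
L^p(G)\text{ injective}\ \Rightarrow\ (p,p)\text{-amenable}\ \Rightarrow\ (1,p)\text{-amenable}\ \Rightarrow\ \text{pseudo-amenable}\,.
$$

Later, Dales, Daws, Pham and Ramsden \cite{DDPR} proved that the first three conditions are equivalent to amenability, and Racher \cite{Ra} proved that $G$ is amenable as soon as it has a non-zero reflexive injective module. The last condition was left undecided. The closest result is due to Pham \cite{Ph}: $G$ is amenable provided that a single set $S$ can be chosen to serve for all the large subsets of $F$ at once. Whether pseudo-amenability itself implies amenability is recorded as open in \cite[\S5]{Ph}; see also \cite[\S1]{DDPR} and \cite{V}.

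In this paper we answer this question. Set
$$
h(F)=\inf_S\frac{m(FS)}{m(S)}\,,\qquad h_n(G)=\sup\{h(F): F\subset G,\ 1\leq |F|\leq n\}\,,
$$
where $S$ runs through the non-null compact subsets of $G$. Then $1\leq h_n(G)\leq n$, and pseudo-amenability means that $h_n(G)=o(n)$. Theorem \ref{main} states that no intermediate growth occurs:
$$
G\text{ amenable}\ \Rightarrow\ h_n(G)=1\ \ (n\in\N)\,,\qquad
G\text{ not amenable}\ \Rightarrow\ \inf_{n}\frac{h_n(G)}{n}>0\,.
$$
Thus all the conditions in the chain are equivalent. We also find the exact order of growth of the multi-norms of translates of means on a non-amenable group.

Weaker lower bounds come from spectral theory, because $h(F)$ is at least the inverse square of the norm on $L^2(G)$ of an average of translations from $F$. In this way a theorem of Thom \cite{T} on discrete groups gives $h_n(G)\geq n^{\delta}$, for some $\delta>0$, and the operator amplification of Jeronimo, Mittal, Roy and Wigderson \cite{JMRW} gives $h_n(G)\geq n^{1-o(1)}$, in each case for infinitely many $n$. Neither bound excludes pseudo-amenability. We use instead an analogue for group actions of the {\it lossless condensers} of theoretical computer science \cite{TUZ}. The idea of combining a spectral estimate with a small random condenser is that of Capalbo, Reingold, Vadhan and Wigderson \cite{CRVW}. Their construction enlarges the underlying graph. Here we must stay inside the given group, and we achieve this by an iteration in which the random seed of each step is itself condensed at the next.

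In \S5 we ask whether $h_n(G)/n$ must tend to $1$. We obtain such a conclusion after passing to direct powers of $G$, and disprove its analogue for group actions. For an arbitrary non-amenable group we leave this further question open.

\section{Preliminaries}
\subsubsection*{Group actions}
We write $\N_n=\{1,\ldots,n\}$, and $\chi_T$ for the indicator function of a set $T$. Suppose that a group $\Gamma$ acts on a measure space $(\Omega,m)$ by measure-preserving bijections. We set $(s\cdot f)(x)=f(s^{-1}x)$, and denote by $\pi(s)$ the unitary operator $f\mapsto s\cdot f$ on $L^2(\Omega)$. We also set $P(\Omega)=\{a\in L^1(\Omega): a\geq0,\ \norm{a}_1=1\}$.

\begin{definition}
Let $d\geq2$ be a power of $2$, and let $0<\rho<1$. The action has a {\it $(d,\rho)$-gap} if there are $\gamma_1,\ldots,\gamma_d\in\Gamma$, not necessarily distinct, with
$$
\Big\|\frac1d\sum_{i=1}^d\pi(\gamma_i)\Big\|\leq\rho\,.
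$$
It has a {\it gap} if this holds for some $d$ and $\rho$.
\end{definition}

The next lemma is standard.

\begin{lemma}\label{gap}
Suppose that the action has no gap. Then there is a net $(a_\alpha)$ in $P(\Omega)$ with $\norm{s\cdot a_\alpha-a_\alpha}_1\to0$ for each $s\in\Gamma$.
\end{lemma}
\begin{proof}
Let $K\subset\Gamma$ be finite, and list $K\cup\{e\}$, with repetitions, as $\gamma_1,\ldots,\gamma_d$, where $d\geq 2$ is a power of $2$. For a unit vector $\xi\in L^2(\Omega)$ we have
$$
\frac1{2d^2}\sum_{i,j=1}^d\norm{\gamma_i\cdot\xi-\gamma_j\cdot\xi}_2^2=1-\Big\|\frac1d\sum_{i=1}^d\gamma_i\cdot\xi\Big\|_2^2\,.
$$
By hypothesis the right-hand side can be made arbitrarily small. The function $a=|\xi|^2\in P(\Omega)$ satisfies $\norm{s\cdot a-a}_1\leq2\norm{s\cdot\xi-\xi}_2\ (s\in K)$, and this gives the result.
\end{proof}

\subsubsection*{Amenability}
A locally compact group $G$ always acts on $(G,m)$ by left translation. It is {\it amenable} if there is a left-invariant mean in $L^1(G)''=L^\infty(G)'$, or, equivalently, a left-invariant mean on the space $C_b(G)$ of bounded continuous functions \cite[Theorem 2.2.1]{G}. The set $P(G)$ is weak-$*$ dense in the set of means \cite[Proposition (0.1)]{Pa}. A weak-$*$ cluster point of a net as in Lemma \ref{gap} is a left-invariant mean, and so the action of a non-amenable group on itself has a gap. If $G$ is amenable, then $h(F)=1$ for each non-empty finite set $F$, by F{\o}lner's condition \cite[\S3.6]{G}.

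\begin{definition}[{\cite[Definition 5.5]{DP}, \cite[\S4.2]{R}}]
The group $G$ is {\it pseudo-amenable} if, given $\eps>0$, there is $n_0\in\N$ such that each finite set $F\subset G$ with $|F|\geq n_0$ admits a non-null compact set $S$ with $m(FS)\leq\eps|F|\,m(S)$.
\end{definition}

Since $h(F)$ increases with $F$, this is equivalent to $h_n(G)/n\to0$. (Both statements are trivially true when $G$ is finite.)

\subsubsection*{Multi-norms and injectivity}
Let $E$ be a Banach space, and let $1\leq p\leq q<\infty$. The {\it weak $(p,q)$-multi-norm} of \cite[\S3]{R} is given by
$$
\norm{(x_1,\ldots,x_n)}_n^{(p,q)}=\sup\Big(\sum_{i=1}^n|\la x_i,\lambda_i\ra|^q\Big)^{1/q}\,.
$$
Here the supremum is over those $\lambda_1,\ldots,\lambda_n\in E'$ for which $\sum_i|\la x,\lambda_i\ra|^p\leq\norm{x}^p\ (x\in E)$. This quantity is at most $n^{1/q}\max_i\norm{x_i}$, and it equals $\norm{x}$ on a constant tuple $(x,\ldots,x)$. The group $G$ is {\it $(p,q)$-amenable} if, for some mean $\Lambda\in L^1(G)''$, the numbers $\norm{(s_1\cdot\Lambda,\ldots,s_n\cdot\Lambda)}_n^{(p,q)}$ are bounded as $n$ and $s_1,\ldots,s_n\in G$ vary.

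For injective Banach modules we refer to \cite{DP}. We shall only quote \cite[Theorem 9.6]{DDPR}: for $1<r<\infty$, the left $L^1(G)$-module $L^r(G)$ is injective if and only if $G$ is amenable.

\section{Condensers}
Throughout this section $\Gamma$ acts on $(\Omega,m)$ with a $(d,\rho)$-gap, given by $\gamma_1,\ldots,\gamma_d$.

Let $A$ be a finite set. We equip $\Omega\times A$ with the product of $m$ and counting measure, again denoted by $m$. For measurable $Z\subset\Omega\times A$ we set
$$
Z_a=\{x\in\Omega:(x,a)\in Z\}\,,\qquad Z[x]=\{a\in A:(x,a)\in Z\}\,,
$$
so that $m(Z)=\sum_am(Z_a)=\int_\Omega|Z[x]|\dd m(x)$.

\begin{definition}
Let $A$, $A'$ and $B$ be non-empty finite sets, and let $0\leq\eps\leq1$. An {\it $\eps$-condenser from $A$ to $A'$ with seed set $B$} is a map $\Phi:\Omega\times A\times B\to\Omega\times A'$ of the form
$$
\Phi(x,a,b)=(g(a,b)x,\,\theta(a,b))\,,
$$
where $g:A\times B\to\Gamma$ and $\theta:A\times B\to A'$, such that
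$$
m(\Phi(Z\times B))\geq(1-\eps)\,|B|\,m(Z)
$$
for each $Z\subset\Omega\times A$ of finite measure.
\end{definition}

The set $\Phi(Z\times B)$ is always measurable, with measure at most $|B|\,m(Z)$. So a condenser is almost injective on $Z\times B$, even though $A'$ may be much smaller than $A$.

\begin{lemma}\label{formal}
Let $\Phi$ be an $\eps$-condenser from $A$ to $A'$ with seed set $B$.\smallskip

{\rm (i)} Let $\Phi'$ be an $\eps'$-condenser from $A'$ to $A''$ with seed set $B'$, where $\eps+\eps'\leq1$. Then there is an $(\eps+\eps')$-condenser from $A$ to $A''$ with seed set $B\times B'$.\smallskip

{\rm (ii)} Let $r\in\N$ with $r\leq|A|$. Then there exists $F\subset\Gamma$ with $1\leq |F|\leq r|B|$ such that, for each $S\subset\Omega$ of finite measure,
$$
m(FS)\geq\frac{(1-\eps)\,r|B|}{|A'|}\,m(S)\,.
$$
\end{lemma}
\begin{proof}
(i) The map $(x,a,b,b')\mapsto\Phi'(\Phi(x,a,b),b')$ has the required form. Apply the inequality for $\Phi'$ to the set $\Phi(Z\times B)$, and then the inequality for $\Phi$ to $Z$.

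(ii) Choose $R\subset A$ with $|R|=r$, and set $F=g(R\times B)$. Then $\Phi(S\times R\times B)\subset FS\times A'$, and the inequality follows on comparing measures.
\end{proof}

\subsection{Spreading and relabelling}
For $t\in\N$, let $\K_t$ be the field with $d^{\,t}$ elements, and set $A_t=\K_t\times\K_t$. We shall condense $A_t$ to $A_{t-1}$ in two moves. The first uses the gap to spread out $Z$, so that most of it lies in small fibres.

\begin{lemma}\label{spread}
Let $t,k\in\N$ with $k\leq d^{\,t}$, and set $L=k\rho^{2t}d^{\,2t}$. Then there are maps $g_1,\ldots,g_k:A_t\to\Gamma$ with the following property. Given $Z\subset\Omega\times A_t$ of finite measure, set
$$
Z^b=\{(g_b(a)x,a):(x,a)\in Z\}\,,\qquad H_b=\{y\in\Omega:|Z^b[y]|>L\}\qquad(b\in\N_k)\,.
$$
Then
$$
\sum_{b=1}^k\int_{H_b}|Z^b[y]|\dd m(y)\leq\sqrt{2k}\;m(Z)\,.
$$
\end{lemma}
\begin{proof}
Index the $d^{\,t}$ products $\gamma_{i_1}\cdots\gamma_{i_t}$, with multiplicity, as $w(u)\ (u\in\K_t)$. The operator $Q=d^{-t}\sum_u\pi(w(u))$ is the $t$-th power of $d^{-1}\sum_i\pi(\gamma_i)$, and so $\norm{Q}\leq\rho^t$. Choose distinct elements $z_1,\ldots,z_k\in\K_t$, and define
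$$
g_b(a)=w(a_1+z_ba_2)\qquad(a=(a_1,a_2)\in A_t,\ b\in\N_k)\,.
$$

Take $Z$ as in the statement. Since $m(Z^b)=m(Z)$, we have $m(H_b)\leq m(Z)/L$. Set
$$
W_b=\{(x,a)\in Z:g_b(a)x\in H_b\}\,,
$$
so that $m(W_b)=\int_{H_b}|Z^b[y]|\dd m(y)$.

Suppose that $b\neq b'$. Then $a\mapsto(a_1+z_ba_2,\,a_1+z_{b'}a_2)$ is a bijection of $\K_t\times\K_t$. Hence
\begin{align*}
m(W_b\cap W_{b'})&\leq\sum_{a\in A_t}m\big(g_b(a)^{-1}H_b\cap g_{b'}(a)^{-1}H_{b'}\big)
=\sum_{u,v\in\K_t}m\big(w(u)^{-1}H_b\cap w(v)^{-1}H_{b'}\big)\\
&=d^{\,2t}\la Q^*\chi_{H_b},Q^*\chi_{H_{b'}}\ra\leq d^{\,2t}\rho^{2t}\,\frac{m(Z)}{L}=\frac{m(Z)}{k}\,.
\end{align*}
The function $f=\sum_b\chi_{W_b}$ vanishes off $Z$ and satisfies
$$
\int f^2\dd m\leq k\,m(Z)+k(k-1)\frac{m(Z)}{k}\leq2k\,m(Z)\,.
$$
By the Cauchy--Schwarz inequality, $\sum_bm(W_b)=\int f\dd m\leq\sqrt{2k}\;m(Z)$.
\end{proof}

The second move gives shorter labels to the points of a small fibre. It rests on the well-known probabilistic construction of unbalanced expanders (see \cite{CRVW,TUZ}); we include the proof.

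\begin{lemma}\label{hash}
Let $A$ be a non-empty finite set, let $L>0$ and $0<\eps<1$, and take $M,D\in\N$ with $M\geq4L/\eps$ and $D\geq2\eps^{-1}\log(3|A|)$. Then there are maps $\theta_1,\ldots,\theta_D:A\to\N_M$ with
$$
\sum_{j=1}^D|\theta_j(Y)|\geq(1-\eps)D\,|Y|\qquad(Y\subset A,\ |Y|\leq L)\,.
$$
\end{lemma}
\begin{proof}
Choose all the values $\theta_j(a)$ independently and uniformly in $\N_M$. Fix $Y\subset A$ with $|Y|=r$, where $1\leq r\leq L$, and reveal the $rD$ values $\theta_j(a)\ (j\in\N_D,\ a\in Y)$ one at a time. Call a value a {\it repeat} if the same map $\theta_j$ has already taken it. The number of repeats is $X=rD-\sum_j|\theta_j(Y)|$.

Given the earlier values, each value is a repeat with probability at most $L/M\leq\eps/4$. Therefore
$$
\E\exp(X)\leq\big(1+({\rm e}-1)\eps/4\big)^{rD}\leq\exp(\eps rD/2)\,.
$$
By Markov's inequality, the event $X>\eps rD$ has probability at most $\exp(-\eps rD/2)\leq(3|A|)^{-r}$. There are at most $|A|^r$ sets $Y$ of size $r$, and $\sum_{r\geq1}3^{-r}<1$. So some choice of the maps works for every $Y$.
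\end{proof}

The two moves shrink the set of labels by a factor exponential in $t$, and use only polynomially many seeds. We can therefore afford to record the seed in the new label.

\begin{proposition}\label{step}
There is an integer $t_0\geq2$, depending only on $d$ and $\rho$, such that, for each $t>t_0$, there is a $t^{-2}$-condenser from $A_t$ to $A_{t-1}$ whose seed set $B_t$ satisfies $2\leq|B_t|\leq|A_{t-1}|$.
\end{proposition}
\begin{proof}
Set
$$
\eps=\frac1{2t^2}\,,\quad k=8t^4\,,\quad L=k\rho^{2t}d^{\,2t}\,,\quad M=\lceil4L/\eps\rceil\,,\quad D=\lceil2\eps^{-1}\log(3d^{\,2t})\rceil\,.
$$
Then $\sqrt{2k}=\eps k$. As $t\to\infty$ we have $MkD=O(t^{13}\rho^{2t}d^{\,2t}+t^7)=o(d^{\,2t})$. Choose $t_0\geq2$ such that $k\leq d^{\,t}$ and $MkD\leq d^{\,2t-2}$ whenever $t>t_0$.

Fix $t>t_0$, and set $B_t=\N_k\times\N_D$. We may identify $\N_M\times B_t$ with a subset of $A_{t-1}$. Take $g_1,\ldots,g_k$ from Lemma \ref{spread} and $\theta_1,\ldots,\theta_D$ from Lemma \ref{hash}, applied with $A=A_t$, and define
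$$
\Phi(x,a,(b,j))=\big(g_b(a)x,\,(\theta_j(a),b,j)\big)\,.
$$
Let $Z\subset\Omega\times A_t$ have finite measure. Different seeds give disjoint images, and so, in the notation of Lemma \ref{spread},
\begin{align*}
m(\Phi(Z\times B_t))&=\sum_{b=1}^k\int_\Omega\sum_{j=1}^D|\theta_j(Z^b[y])|\dd m(y)
\geq(1-\eps)D\sum_{b=1}^k\int_{\Omega\setminus H_b}|Z^b[y]|\dd m(y)\\
&\geq(1-\eps)D\,(k-\sqrt{2k})\,m(Z)=(1-\eps)^2\,|B_t|\,m(Z)\,.
\end{align*}
Finally, $(1-\eps)^2\geq1-t^{-2}$.
\end{proof}

\subsection{Linear expansion}
\begin{corollary}\label{chain}
Let $\tau,T\in\N$ with $t_0\leq\tau\leq T$. Then there is a $(1/\tau)$-condenser from $A_T$ to $A_\tau$ whose seed set has $\prod_{\tau<t\leq T}|B_t|$ elements.
\end{corollary}
\begin{proof}
When $T=\tau$, use the identity map, with one seed. Otherwise combine the condensers of Proposition \ref{step} by Lemma \ref{formal}(i), noting that $\sum_{t>\tau}t^{-2}<1/\tau$.
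\end{proof}

\begin{theorem}\label{action}
Let $\Gamma$ act on $(\Omega,m)$ with a $(d,\rho)$-gap. Then there exists $c>0$, depending only on $d$ and $\rho$, such that, for each $n\in\N$, there is a set $F\subset\Gamma$ with $1\leq|F|\leq n$ and
$$
m(FS)\geq cn\,m(S)
$$
for every $S\subset\Omega$ of finite measure.
\end{theorem}
\begin{proof}
For $T\geq t_0$, set $\beta_T=\prod_{t_0<t\leq T}|B_t|$. This sequence starts at $1$ and is strictly increasing. Given $n$, choose $T$ with $\beta_T\leq n<\beta_{T+1}$, and set $r=\lfloor n/\beta_T\rfloor$. Then
$$
1\leq r<|B_{T+1}|\leq|A_T|\qquad\text{and}\qquad n/2\leq r\beta_T\leq n\,.
$$
Apply Lemma \ref{formal}(ii) to the condenser from $A_T$ to $A_{t_0}$ given by Corollary \ref{chain}. We obtain $F$ with $1\leq|F|\leq n$ and
$$
m(FS)\geq\Big(1-\frac1{t_0}\Big)\frac{r\beta_T}{d^{\,2t_0}}\,m(S)\geq\frac{n}{4d^{\,2t_0}}\,m(S)\,.
$$
Thus we may take $c=d^{-2t_0}/4$.
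\end{proof}

\section{Pseudo-amenability and the injectivity of $L^p(G)$}
\subsection{Translates of a mean}
We first show that $h(F)$ bounds from below the multi-norms of the translates of every mean. This is a variant of \cite[Propositions 4.5 and 4.7]{R}.

\begin{proposition}\label{means}
Let $G$ be a locally compact group, let $1\leq p\leq q<\infty$, and let $F=\{s_1,\ldots,s_n\}\subset G$, where repetitions are allowed. Then each mean $\Lambda\in L^1(G)''$ satisfies
$$
\norm{(s_1\cdot\Lambda,\ldots,s_n\cdot\Lambda)}_n^{(p,q)}\geq\frac{h(F)}{n}\,n^{1/q}\,.
$$
\end{proposition}
\begin{proof}
By regularity, $m(FS)\geq h(F)m(S)$ for each Borel set $S$ of finite measure. Let $\Delta$ be the weak-$*$ compact, convex set of all $\lambda\in L^\infty(G)^n$ with $\lambda_i\geq0\ (i\in\N_n)$ and $\sum_i\lambda_i\leq1$. For $a\in P(G)$ we have
$$
\max_{\lambda\in\Delta}\sum_{i=1}^n\la s_i\cdot a,\lambda_i\ra=\int_G\max_{i}\,(s_i\cdot a)\dd m=\int_0^\infty m(F\{a>t\})\dd t\geq h(F)\,.
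$$
The sum on the left is affine in $a$, and affine and weak-$*$ continuous in $\lambda$. By the minimax theorem \cite{F}, there is a single $\lambda\in\Delta$ for which it is at least $h(F)$ for all $a\in P(G)$. Taking weak-$*$ limits gives $\sum_i\la\lambda_i,s_i\cdot\Lambda\ra\geq h(F)$ for each mean $\Lambda$.

We have $\norm{\sum_i\zeta_i\lambda_i}_\infty\leq1$ whenever $|\zeta_i|\leq1\ (i\in\N_n)$. Hence $\sum_i|\la\lambda_i,\Psi\ra|\leq\norm{\Psi}$ for all $\Psi\in L^1(G)''$, and so $\lambda$ may be used in the supremum that defines the multi-norm. The result now follows from H\"older's inequality.
\end{proof}

\subsection{Main result}
\begin{theorem}\label{main}
Let $G$ be a locally compact group that is not amenable. Then there exists $c>0$ such that, for each $n\in\N$, there are distinct elements $s_1,\ldots,s_n\in G$ with the following properties:\smallskip

{\rm (i)} $m(s_1S\cup\cdots\cup s_nS)\geq cn\,m(S)$ for each compact set $S\subset G$;\smallskip

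{\rm (ii)} $cn^{1/q}\leq\norm{(s_1\cdot\Lambda,\ldots,s_n\cdot\Lambda)}_n^{(p,q)}\leq n^{1/q}$ for each mean $\Lambda$ and all $1\leq p\leq q<\infty$.\smallskip

\noindent In particular, $G$ is not pseudo-amenable.
\end{theorem}
\begin{proof}
The action of $G$ on $(G,m)$ has a gap, by Lemma \ref{gap}. Take $c$ and $F$ from Theorem \ref{action}. Since $G$ is infinite, we can enlarge $F$ to a set $\{s_1,\ldots,s_n\}$ of exactly $n$ elements, and then (i) holds. The lower bound in (ii) follows from Proposition \ref{means}, and the upper bound holds for any $n$ unit vectors.
\end{proof}

\begin{corollary}\label{equiv}
Let $G$ be a locally compact group, let $1<r<\infty$, and let $1\leq p\leq q<\infty$. Then the following are equivalent:\smallskip

{\rm (a)} $G$ is amenable;\smallskip

{\rm (b)} $L^r(G)$ is an injective left $L^1(G)$-module;\smallskip

{\rm (c)} $G$ is $(p,q)$-amenable;\smallskip

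{\rm (d)} for each $\eps>0$ there exists $n\in\N$ such that, given $s_1,\ldots,s_n\in G$, some mean $\Lambda$ satisfies $\norm{(s_1\cdot\Lambda,\ldots,s_n\cdot\Lambda)}_n^{(p,q)}\leq\eps n^{1/q}$;\smallskip

{\rm (e)} $G$ is pseudo-amenable;\smallskip

{\rm (f)} $\inf_nh_n(G)/n=0$.
\end{corollary}
\begin{proof}
The equivalence of (a) and (b) was quoted in \S2. A left-invariant mean shows that (a) implies (c), and clearly (c) implies (d). F{\o}lner's condition shows that (a) implies (e), and clearly (e) implies (f). By Theorem \ref{main}, each of (d) and (f) implies (a).
\end{proof}

The equivalence of (a), (b) and (c) is from \cite{DDPR}; the new conditions are (d), (e) and (f). In (d) the mean may depend on $s_1,\ldots,s_n$, whereas the weak compactness arguments of \cite{DDPR,Ph} are applied to the orbit of one fixed mean.

\subsection{The discrete case}
For a discrete group, Theorem \ref{main} says that $k$ disjoint copies of $G$ can be placed inside $G$ using only $O(k)$ translations. At least $k$ translations are clearly needed.

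\begin{corollary}
A group $G$ is non-amenable if and only if there exists $C>0$ such that, for each $k\in\N$, there are a set $F\subset G$ with $|F|\leq Ck$ and an injection $\varphi:G\times\N_k\to G$ with $\varphi(x,i)\in Fx\ (x\in G,\ i\in\N_k)$.
\end{corollary}
\begin{proof}
Suppose that $G$ is non-amenable. Theorem \ref{main}, with $n=\lceil k/c\rceil$, gives $F$ such that $|FS|\geq k|S|$ for all finite $S$. This is Hall's condition for the family of finite sets $Fx$ indexed by $(x,i)\in G\times\N_k$, and so the marriage theorem provides $\varphi$. Conversely, the case $k=2$ gives $h(F)\geq2$, so that $G$ is not amenable.
\end{proof}

\section{The size of the constant}
The order of growth in Theorem \ref{main} is optimal, but the constant $c$ depends on $G$. Pham's criterion remains valid when the `small fraction' is replaced by any one fraction less than $1$ \cite[\S1]{Ph}. This suggests asking whether $c$ can be taken close to $1$ for large $n$; compare \cite[Problem 5.10]{Ph}. We give two results on this question.

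\subsection{Direct powers}
Let $G$ be a non-amenable locally compact group. We begin with a version for commutators of the usual Hahn--Banach criterion for amenability.

\begin{lemma}\label{comm}
There are a finite set $K\subset G$ containing $e$ and real-valued functions $u_{s,t}\in C_b(G)\ (s,t\in K)$ such that
\begin{equation}\label{eqcomm}
\sum_{s,t\in K}\big(u_{s,t}(stz)-u_{s,t}(tsz)\big)\geq1\qquad(z\in G)\,.
\end{equation}
\end{lemma}
\begin{proof}
Let $V$ be the real linear span of the functions $z\mapsto u(stz)-u(tsz)$, where $s,t\in G$ and $u\in C_b(G)$ is real-valued. If the lemma fails, then $\sup v\geq0$ for each $v\in V$. By the Hahn--Banach theorem, some mean on $C_b(G)$ then vanishes on $V$.

The means that vanish on $V$ are exactly those fixed by the commutator subgroup of $G$. They form a weak-$*$ compact, convex, $G$-invariant set, on which $G$ acts by commuting continuous affine maps. The Markov--Kakutani theorem gives a left-invariant mean, a contradiction.
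\end{proof}

Fix $K$ and $u_{s,t}$ as above. For $N\geq2$, set $J=K^N$, and regard the elements of the group $G^J$ as functions from $J$ to $G$. Define $g_1,\ldots,g_N\in G^J$ by $g_i(\omega)=\omega_i$. We shall use the familiar principle that a bounded function of independent variables has only boundedly many influential coordinates of low degree; see \cite[Chapter 8]{OD}.

\begin{proposition}\label{code}
There is a constant $C$, independent of $N$, with the following property. There are closed sets $X_1,\ldots,X_N\subset G^J$ such that $g_1X_1,\ldots,g_NX_N$ are pairwise disjoint, and each $x\in G^J$ belongs to all but at most $C$ of the sets $X_i$.
\end{proposition}
\begin{proof}
Let $\mathcal U$ be the finite set of functions $z\mapsto u_{s,t}(wz)$, where $s,t\in K$ and $w\in KK$, and set $\eta=1/(5|K|^2)$. For a real function $v$ on $J$ and $i\neq j$, denote by $\E_{ij}^{s,t}v$ the average of $v$ over $\{\omega:\omega_i=s,\ \omega_j=t\}$. For $x\in G^J$ we write $u(x)$ for the function $u\circ x$ on $J$. Let $X_i$ be the closed set of all $x\in G^J$ such that
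$$
\big|\E_{ij}^{s,t}u(x)-\E_{ij}^{e,t}u(x)\big|\leq\eta\qquad(j\neq i,\ s,t\in K,\ u\in\mathcal U)\,.
$$

Give $J$ the uniform probability measure. Each real function $v$ on $J$ has an orthogonal decomposition $v=\sum_{I\subset\N_N}v_I$, where $v_I$ depends only on the coordinates in $I$ and has mean zero in each of them \cite[\S8.3]{OD}. Then
$$
\E_{ij}^{s,t}v=v_\emptyset+v_{\{i\}}(s)+v_{\{j\}}(t)+v_{\{i,j\}}(s,t)\,.
$$
Suppose that $x\notin X_i$. Then, for some $j\neq i$ and some $v=u(x)$ with $u\in\mathcal U$, the function $v_{\{i\}}+v_{\{i,j\}}$ exceeds $\eta/2$ in modulus at one of the $|K|^2$ values of $(\omega_i,\omega_j)$. Hence
$$
\sum_{u\in\mathcal U}\ \sum_{I\ni i,\ |I|\leq2}\norm{u(x)_I}_2^2\geq\frac{\eta^2}{4|K|^2}\,.
$$
The sum of the left-hand side over all $i\in\N_N$ is at most $2\sum_{u\in\mathcal U}\norm{u}_\infty^2$. So the number of $i$ with $x\notin X_i$ is at most $C=8|K|^2\eta^{-2}\sum_{u\in\mathcal U}\norm{u}_\infty^2$.

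Now assume that $y=g_ix=g_jx'$, where $i\neq j$, $x\in X_i$ and $x'\in X_j$. Write $\E^{s,t}=\E_{ij}^{s,t}$. We have $y(\omega)=sx(\omega)$ when $\omega_i=s$, and $y(\omega)=x(\omega)$ when $\omega_i=e$. Since $x\in X_i$, it follows that
\begin{equation}\label{first}
\big|\E^{s,t}u(y)-\E^{e,t}u(sy)\big|\leq\eta\qquad\text{whenever }u(s\,\cdot\,)\in\mathcal U\,.
\end{equation}
In the same way, since $x'\in X_j$,
\begin{equation}\label{second}
\big|\E^{s,t}u(y)-\E^{s,e}u(ty)\big|\leq\eta\qquad\text{whenever }u(t\,\cdot\,)\in\mathcal U\,.
\end{equation}
Take $u=u_{s,t}$. Applying \eqref{first} to $u$, and then \eqref{second} to $u(s\,\cdot\,)$, shows that $\E^{s,t}u(y)$ is within $2\eta$ of $\E^{e,e}u(sty)$. Applying \eqref{second} to $u$, and then \eqref{first} to $u(t\,\cdot\,)$, shows that it is within $2\eta$ of $\E^{e,e}u(tsy)$. Thus
$$
\E^{e,e}\big(u_{s,t}(sty)-u_{s,t}(tsy)\big)\leq4\eta\qquad(s,t\in K)\,.
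$$
Summing over $s$ and $t$ and using \eqref{eqcomm}, we obtain $1\leq4\eta|K|^2=4/5$, a contradiction.
\end{proof}

\begin{theorem}\label{powers}
Let $G$ be a locally compact group that is not amenable.\smallskip

{\rm (i)} There is a constant $C$ such that, for each $n\geq2$, some $k\in\N$ satisfies $h_n(G^k)\geq n-C$.\smallskip

{\rm (ii)} For each $\eps\in(0,1)$ there exists $k\in\N$ with $\limsup_{n\to\infty}h_n(G^k)/n\geq1-\eps$.
\end{theorem}
\begin{proof}
(i) Apply Proposition \ref{code} with $N=n$, and set $F=\{g_1,\ldots,g_n\}$. For compact $S\subset G^J$ we have $m(FS)\geq\sum_im(S\cap X_i)\geq(n-C)m(S)$.

(ii) Suppose that $G$ acts on itself with a $(d,\rho)$-gap. Using translations in the first coordinate, we see that every finite power of $G$ acts on itself with a $(d,\rho)$-gap. So the same $t_0$ and the same sets $A_t$ serve for all these powers.

Choose integers $\tau\geq\max\{t_0,2/\eps\}$ and $D\geq2C/\eps$. Apply Proposition \ref{code} with $N=|A_\tau|D$, and identify $\N_N$ with $A_\tau\times\N_D$. For $Z\subset G^J\times A_\tau$ of finite measure,
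$$
m\Big(\bigcup_{a,j}g_{(a,j)}Z_a\Big)\geq\sum_{a\in A_\tau}\sum_{j=1}^Dm(Z_a\cap X_{(a,j)})\geq(D-C)\,m(Z)\,.
$$
Thus $(x,a,j)\mapsto g_{(a,j)}x$ defines an $(\eps/2)$-condenser from $A_\tau$ to a one-point set. By Corollary \ref{chain} and Lemma \ref{formal}(i), for each $T\geq\tau$ there is an $\eps$-condenser from $A_T$ to a one-point set; let $B$ be its seed set. By Lemma \ref{formal}(ii), $h_n(G^J)\geq(1-\eps)n$ for $n=|A_T||B|$. These values of $n$ are unbounded, and so $k=|J|$ is as required.
\end{proof}

\begin{corollary}\label{contain}
Let $H$ be a non-amenable group, and let $G$ be a discrete group that contains a copy of $H^k$ for every $k\in\N$. Then $n-h_n(G)$ is bounded.
\end{corollary}
\begin{proof}
Splitting a finite set $S$ along right cosets shows that $h_n(G)\geq h_n(H^k)$ for all $n$ and $k$. Now apply Theorem \ref{powers}(i).
\end{proof}

\subsection{Actions of free groups}
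We now show that the constant in Theorem \ref{action} cannot be absolute, even if we consider only large $n$. We use the expanders of Margulis and Gabber--Galil \cite[\S8]{HLW} in the following form. There exists $\kappa\in(0,1)$ such that, for each $k\in\N$, a set $Q_k$ of $k^2$ points has permutations $\sigma_1,\ldots,\sigma_4$ with
\begin{equation}\label{expander}
\sum_{i=1}^4|\sigma_iY\,\triangle\,Y|\geq\kappa|Y|\qquad(Y\subset Q_k,\ |Y|\leq k^2/2)\,.
\end{equation}

\begin{theorem}\label{free}
Let $\ell\geq4$. Then the free group $\F_\ell$ acts with a gap on a countable set $X$, equipped with counting measure, in such a way that each non-empty finite set $F\subset\F_\ell$ admits a point $x\in X$ with
$$
|Fx|\leq\frac{8|F|}{\ell-1}+2\,.
$$
\end{theorem}
\begin{proof}
Let $a_1,\ldots,a_\ell$ be free generators. Given $F$, let $k\in\N$ be least with $k^2\geq4|F|/(\ell-1)$, so that $k^2\leq8|F|/(\ell-1)+2$. Let $\F_\ell$ act on $Q_k$, with $a_i$ acting as $\sigma_i$ for $i\leq4$ and trivially otherwise, and fix $z\in Q_k$. Choose one element of $F$ from each class of the relation $fz=f'z$, and write $\bar f$ for the element chosen from the class of $f$.

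Let $H$ be the subgroup generated by $\{\bar f^{-1}f:f\in F\}$, and set $X_F=\F_\ell/H$. The point $x=H$ satisfies $fx=\bar fx\ (f\in F)$, and so $|Fx|\leq k^2$. Since $H$ fixes $z$, there is an equivariant map $\psi:X_F\to Q_k$.

For finite $Y\subset X_F$, set $\partial Y=\sum_{i=1}^\ell|a_iY\,\triangle\,Y|$. We claim that $\partial Y\geq\kappa|Y|$.

Suppose first that $|Y|\leq k^2/2$, and set $v(w)=|Y\cap\psi^{-1}(w)|\ (w\in Q_k)$. Each set $\{v\geq j\}$ with $j\in\N$ has at most $k^2/2$ points. Applying \eqref{expander} to these sets and summing over $j$ gives
$$
\partial Y\geq\sum_{i=1}^4\norm{a_i\cdot v-v}_1\geq\kappa\norm{v}_1=\kappa|Y|\,.
$$

Suppose next that $|Y|>k^2/2$. The Schreier graph on $X_F$, with edges $(y,a_iy)$, has fundamental group $H$, which is free of rank at most $|F|$. Hence each of its finite subgraphs has first Betti number at most $|F|$. The subgraph induced on $Y$ has $\ell|Y|-\partial Y/2$ edges, and therefore
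$$
(\ell-1)|Y|-\frac{\partial Y}{2}\leq|F|\leq\frac{(\ell-1)k^2}{4}\leq\frac{(\ell-1)|Y|}{2}\,.
$$
So $\partial Y\geq(\ell-1)|Y|$, and the claim holds.

Let $X$ be the disjoint union of all the sets $X_F$. Then $\partial Y\geq\kappa|Y|$ for each finite $Y\subset X$. Integrating over level sets gives $\sum_i\norm{a_i\cdot v-v}_1\geq\kappa\ (v\in P(X))$. By Lemma \ref{gap}, the action on $X$ has a gap.
\end{proof}

\begin{remark}
We have not been able to decide whether $h_n(G)/n\to1$ for every non-amenable group $G$. This is true for the groups in Corollary \ref{contain}. It is also true for discrete groups that contain $\F_2$: if $F$ freely generates a free subgroup, then the bipartite graph joining each $x\in S$ to the points of $Fx$ is a forest, and so $h(F)\geq|F|-1$. By Theorem \ref{free}, a proof in general, or even a proof that $\limsup_n h_n(G)/n$ has a positive lower bound independent of $G$, would have to use more than the existence of a gap for the action of $G$ on itself.
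\end{remark}

\end{document}
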